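\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf\Large A Short Proof of the Optimal Weak-Type Estimates\\
of Lifted Rough Maximal Operators
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B25;
Secondary 42B20.\endgraf
\emph{Key words and phrases}. lifted rough maximal operator,
weak-type estimate, dyadic cube.}}
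\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$ and let $\Omega\in L^1(\sph)$ be nonzero. Yang, Yuan and Zhao
showed that a weak-type quasinorm of the lifted rough maximal function of $f$,
taken with respect to $t^{\gamma-1}\,dt\,dx$, is equivalent to
$\|f\|_{L^p(\rn)}$ exactly for $\gamma\ne0$ if $p\in(1,\infty)$, and exactly
for $\gamma\notin[-n,0]$ if $p=1$ and $\Omega\in L(\log L)(\sph)$.
In this article, we give a short and self-contained proof of the whole theorem.
For the endpoint estimate, we treat each dyadic cube separately and cut the
kernel once, at a height determined by the mass of $f$ on that cube.
This needs no decomposition of $f$ across scales, covers both ranges of
$\gamma$ together, and works for every $L(\log L)$ kernel supported in the unit
ball. A single family of examples excludes all the other values of $\gamma$.
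\end{abstract}

\tableofcontents

\section{Introduction}

Maximal averages with rough kernels have accompanied the theory of singular
integrals since the work of Calder\'on and Zygmund \cite{cz56}.
Let $n\ge2$ and $\Omega\in L^1(\sph)$. For $f\in L^1_{\rm loc}(\rn)$,
$x\in\rn$, and $r\in(0,\infty)$, put
\[
A_r^\Omega(f)(x):=\frac1{|B(x,r)|}\int_{B(x,r)}|f(y)|
\left|\Omega\left(\frac{x-y}{|x-y|}\right)\right|dy.
\]
The \emph{rough maximal operator} is $M^\Omega:=\sup_{r>0}A_r^\Omega$.
We write $\Omega\in L(\log L)(\sph)$ when
\[
|\Omega|_{L(\log L)}:=\int_{\sph}|\Omega|\,(1+\log^+|\Omega|)\,d\sigma<\infty,
\]
and we use the same symbol, with Lebesgue measure, for functions on $\rn$.
The method of rotations \cite{cz56} and the work of Christ and Rubio de Francia
\cite{cr88} give the following result, which is recalled only as background.

\begin{letteredtheorem}
The operator $M^\Omega$ is bounded on $L^p(\rn)$ for every $p\in(1,\infty]$.
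It is of weak type $(1,1)$ whenever $\Omega\in L(\log L)(\sph)$.
\end{letteredtheorem}

Recently, Chen, Ji and Wang \cite{cjw26} showed that integrability of $\Omega$
alone does not imply the weak type $(1,1)$ bound, which answers a question of
Stein.

In another direction, Dai et al.\ \cite{d26} lifted the Hardy--Littlewood
maximal operator to the upper half-space by tying the radius to a new
variable $t$. They found the exact range in which a weak-type quasinorm of the
lifted function recovers $\|f\|_{L^p(\rn)}$. Weighted and martingale versions
appear in \cite{gyyz26} and \cite{wxy26}. Yang, Yuan and Zhao \cite{yyz26}
introduced the \emph{lifted rough maximal operators}
\[
\mathcal M_\theta^\Omega(f)(x,t):=\sup_{r\in[\theta t,2\theta t)}A_r^\Omega(f)(x),
\qquad x\in\rn,\quad \theta,t\in(0,\infty).
\]
For $p\in[1,\infty)$ and $\gamma\in\mathbb R$, let
\[
W_{p,\gamma}(f):=\sup_{\theta,\lambda\in(0,\infty)}\lambda^p
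\int_0^\infty\left|\left\{x\in\rn:\mathcal M_\theta^\Omega(f)(x,t)>
\lambda t^{\gamma/p}\right\}\right|t^{\gamma-1}\,dt.
\]
Our purpose is to give a short proof of their main result,
\cite[Theorem 1.1]{yyz26}.

\begin{theorem}\label{thm-main}
Suppose that $n\ge2$, $\gamma\in\mathbb R$, and $\Omega\in L^1(\sph)$ does not
vanish almost everywhere.
\begin{enumerate}
\item[\rm(i)] For $p\in(1,\infty)$, one has
$W_{p,\gamma}(f)\sim\|f\|_{L^p(\rn)}^p$ for all $f\in L^p(\rn)$ if and only if
$\gamma\ne0$.
\item[\rm(ii)] For $\Omega\in L(\log L)(\sph)$, one has
$W_{1,\gamma}(f)\sim\|f\|_{L^1(\rn)}$ for all $f\in L^1(\rn)$ if and only if
$\gamma\in(-\infty,-n)\cup(0,\infty)$.
\end{enumerate}
The equivalence constants do not depend on $f$.
\end{theorem}

\begin{remark}
We also recover the finer statements \cite[Theorems 2.5 and 2.6]{yyz26}.
The upper constant in (ii) is at most $C_{n,\gamma}(1+|\Omega|_{L(\log L)})$,
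and for each excluded $\gamma$ there is one $f\in L^p(\rn)$ with
$W_{p,\gamma}(f)=\infty$.
\end{remark}

The heart of the theorem is the upper estimate in (ii). In \cite{yyz26}, the
ranges $\gamma>0$ and $\gamma<-n$ each have their own decomposition of $f$ and
their own exceptional set in the upper half-space. Off that set, pieces of $f$
of all sizes interact with the kernel at each scale $t$. The interaction is
controlled by a double sum over heights of the kernel and ratios of scales
\cite[Lemmas 2.1--2.3]{yyz26}.

We avoid this interaction by using, at scale $t$, only cubes of edge length $t$.
For such a cube $Q$, let $m_Q:=t^{-n-\gamma}\int_Q|f|$. The part of the kernel
below the height $1/m_Q$ is too small to carry $f\one_Q$ over the threshold, and
the remaining part is handled by Chebyshev's inequality. The cubes on which
$m_Q\sim2^{-j}$ have total mass $O(\|f\|_{L^1(\rn)})$ for each $j$, so the sum
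over $j$ produces the $L(\log L)$ condition.

The other parts of the proof are shortened as well. For $p>1$ we need no maximal
theorem. For the necessity, we compare the integral, the supremum, and the
support of one convolution. This replaces the three geometric lemmas
\cite[Lemmas 2.7--2.9]{yyz26}, the three separate cases treated there, and the
estimates imported there from \cite{d26}. We use only standard measure theory
and the $L^p$ convergence of approximate identities.

Several ingredients are not new. The counting estimate in Lemma \ref{lem-count}
goes back to Cohen, Dahmen, Daubechies and DeVore \cite{cddd03}. It has a
weighted version in \cite{lyyzz24}, which is applied to the case
$\Omega\equiv1$ in \cite{gyyz26}, and it also occurs within the proof of
\cite[Theorem 2.5]{yyz26}. Splitting a rough kernel by height is a standard
device \cite{cr88,yyz26}, and the truncation we use for $p>1$ is that of
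Marcinkiewicz. Our lower estimate is the argument of \cite[Lemma 3.3]{d26};
see also \cite[Lemma 2.3]{wxy26}. Cantor sets of dimension $n+\gamma$ serve as
examples in \cite{d26,yyz26,gyyz26}. What we add is the cube-by-cube argument
of Proposition \ref{prop-key} and the unified argument of Proposition
\ref{prop-nec}.

Section \ref{s2} contains the proof of Theorem \ref{thm-main}.
In Section \ref{s3}, we apply Proposition \ref{prop-key} to the lifted operator
that comes from the method of rotations.

Finally, we fix some notation. We write $\|\cdot\|_p$ for the norm of
$L^p(\rn)$, $B$ for the open unit ball centered at the origin, and
$K_t:=t^{-n}K(\cdot/t)$. A cube $Q$ is half-open and has edge length $\ell(Q)$,
and $3Q$ is its concentric triple. The notation $F\lesssim G$ means $F\le CG$
with $C$ independent of $f$, and $F\sim G$ means $F\lesssim G\lesssim F$.

\section{Proof of Theorem \ref{thm-main}}\label{s2}

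In this section, we first pass from maximal operators to convolutions.
We then count bad cubes in Subsection \ref{s2.1} and prove the endpoint estimate
in Subsection \ref{s2.2}. The sufficiency and the necessity occupy Subsections
\ref{s2.3} and \ref{s2.4}.

We may assume throughout that $f\ge0$. By a \emph{kernel} we mean a nonnegative
function $K\in L^1(\rn)$ that vanishes outside $B$. Given $p$, $\gamma$, and a
kernel $K$, define
\[
I_\lambda(f):=\lambda^p\int_0^\infty t^\gamma
\left|\left\{K_t*f>\lambda t^{\gamma/p}\right\}\right|\frac{dt}t,
\qquad\lambda\in(0,\infty).
\]
The kernel relevant to Theorem \ref{thm-main} is
\begin{equation}\label{eq-K}
K(z):=|B|^{-1}\,|\Omega(z/|z|)|\,\one_B(z).
\end{equation}
For it, $A_r^\Omega(f)=K_r*f$, and $r^nK_r$ increases with $r$. Hence
\[
K_{\theta t}*f\le\mathcal M_\theta^\Omega(f)(\cdot,t)\le2^nK_{2\theta t}*f.
\]
Take $\theta=1$ in the first inequality. In the second, use $2\theta t$ as the
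new variable and $2^{-n}(2\theta)^{-\gamma/p}\lambda$ as the new level.
This gives
\begin{equation}\label{eq-reduce}
\sup_{\lambda>0}I_\lambda(f)\le W_{p,\gamma}(f)\le
2^{np}\sup_{\lambda>0}I_\lambda(f).
\end{equation}

\subsection{Counting Bad Cubes}\label{s2.1}

Fix $\tau>0$ and consider the dyadic grid
$\mathcal D:=\{2^k\tau(i+[0,1)^n):k\in\mathbb Z,\ i\in\mathbb Z^n\}$.
For a nonnegative $f\in L^1(\rn)$ and $Q\in\mathcal D$, let
\[
D:=n+\gamma\qquad\text{and}\qquad m_Q:=\ell(Q)^{-D}\int_Qf.
\]

\begin{lemma}\label{lem-count}
Suppose that $\delta:=\operatorname{dist}(\gamma,[-n,0])>0$, and let
$A:=(1-2^{-\delta})^{-1}$. Then, for every $s>0$,
\[
\sum_{Q\in\mathcal D:\,m_Q>s}\ell(Q)^D\le\frac As\|f\|_1.
\]
\end{lemma}

\begin{proof}
Call $Q$ \emph{bad} if $m_Q>s$. A bad cube satisfies $\ell(Q)^D<\|f\|_1/s$.

If $\gamma>0$, the edge lengths of bad cubes are therefore bounded above, so
each bad cube lies in a maximal bad cube $R$. The sum of $\ell(Q)^D$ over all
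$Q\subset R$ is $\sum_{i\ge0}2^{in}(2^{-i}\ell(R))^D=A\ell(R)^D$.

If $\gamma<-n$, the edge lengths are bounded below, so each bad cube contains a
minimal bad cube $R$. The sum of $\ell(Q)^D$ over all $Q\supset R$ is
$\sum_{i\ge0}(2^i\ell(R))^D=A\ell(R)^D$.

In either case the cubes $R$ are bad and pairwise disjoint. Thus the sum in the
lemma is at most $A\sum_R\ell(R)^D\le As^{-1}\sum_R\int_Rf\le As^{-1}\|f\|_1$.
\end{proof}

\subsection{A Key Estimate for Rough Kernels}\label{s2.2}

The next proposition is the endpoint estimate. It does not require the kernel
to be homogeneous.

\begin{proposition}\label{prop-key}
Let $p=1$, $\gamma\notin[-n,0]$, and let $K$ be a kernel with
$|K|_{L(\log L)}<\infty$. Then, for every nonnegative $f\in L^1(\rn)$,
\[
\sup_{\lambda>0}I_\lambda(f)\le
C_{n,\gamma}\left(1+|K|_{L(\log L)}\right)\|f\|_1.
\]
\end{proposition}

\begin{proof}
Since $I_{c\lambda}(cf)=cI_\lambda(f)$ for $c>0$, we may take
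$\lambda=2\cdot3^n$. Since
$\int_0^\infty F(t)\frac{dt}t=\int_1^2\sum_{k\in\mathbb Z}F(2^k\tau)
\frac{d\tau}\tau$ for $F\ge0$, it is enough to bound
\[
S:=\sum_{t\in\{2^k\tau:\,k\in\mathbb Z\}}
t^\gamma\left|\left\{K_t*f>2\cdot3^nt^\gamma\right\}\right|
\]
uniformly in $\tau$. For $Q\in\mathcal D$, let
\[
E_Q:=\left\{K_{\ell(Q)}*(f\one_Q)>2\ell(Q)^\gamma\right\}\subset3Q.
\]
A ball $B(x,t)$ meets at most $3^n$ cubes of $\mathcal D$ of edge length $t$.
So if $K_t*f(x)>2\cdot3^nt^\gamma$, then $x\in E_Q$ for one of these cubes.
Therefore
\[
S\le\sum_{Q\in\mathcal D}\ell(Q)^\gamma|E_Q|.
\]
Cubes with $m_Q=0$ contribute nothing. By Lemma \ref{lem-count} and
$E_Q\subset3Q$, cubes with $m_Q>1$ contribute at most $3^nA\|f\|_1$.
Each remaining cube belongs to one of the families
\[
\mathcal D_j:=\left\{Q\in\mathcal D:2^{-j-1}<m_Q\le2^{-j}\right\},
\qquad j\ge0.
\]
By Lemma \ref{lem-count} again,
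\begin{equation}\label{eq-mass}
\sum_{Q\in\mathcal D_j}\int_Qf\le2^{-j}\sum_{Q\in\mathcal D_j}\ell(Q)^D
\le2A\|f\|_1.
\end{equation}

Let $Q\in\mathcal D_j$ and $t:=\ell(Q)$. Cut the kernel at the height $2^j$,
writing $K\le2^j+K^{(j)}$ with $K^{(j)}:=K\one_{\{K>2^j\}}$.
Since $2^jt^{-n}\int_Qf=2^jm_Qt^\gamma\le t^\gamma$, we have
\[
K_t*(f\one_Q)\le t^\gamma+K^{(j)}_t*(f\one_Q).
\]
The last convolution thus exceeds $t^\gamma$ on $E_Q$, and Chebyshev's
inequality gives
\begin{equation}\label{eq-one}
\ell(Q)^\gamma|E_Q|\le\|K^{(j)}\|_1\int_Qf.
\end{equation}
Finally, $\sum_{j\ge0}\one_{\{K>2^j\}}\le2(1+\log^+K)$.
Summing \eqref{eq-one} with the help of \eqref{eq-mass}, we obtain
\[
S\le A\Bigg(3^n+2\sum_{j\ge0}\|K^{(j)}\|_1\Bigg)\|f\|_1
\le A\left(3^n+4|K|_{L(\log L)}\right)\|f\|_1.\qedhere
\]
\end{proof}

\subsection{Sufficiency of Theorem \ref{thm-main}}\label{s2.3}

One change of variables gives both of the remaining estimates.

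\begin{proposition}\label{prop-easy}
Let $p\in[1,\infty)$, $\gamma\ne0$, and let $K$ be a kernel with
$a:=\|K\|_1>0$. Then, for every nonnegative $f\in L^p(\rn)$,
\[
\sup_{\lambda>0}I_\lambda(f)\ge\frac{a^p}{|\gamma|}\|f\|_p^p
\qquad\text{and, if $p>1$,}\qquad
\sup_{\lambda>0}I_\lambda(f)\le\frac{p(2a)^p}{(p-1)|\gamma|}\|f\|_p^p.
\]
\end{proposition}

\begin{proof}
Substitute $s=\lambda t^{\gamma/p}$, that is,
$t=t(s,\lambda):=(s/\lambda)^{p/\gamma}$. Then
\begin{equation}\label{eq-sub}
I_\lambda(f)=\frac p{|\gamma|}\int_0^\infty s^{p-1}
\left|\left\{K_{t(s,\lambda)}*f>s\right\}\right|ds.
\end{equation}

For $\varepsilon>0$, Chebyshev's inequality gives
\[
|\{af>s+\varepsilon\}|\le|\{K_t*f>s\}|+\varepsilon^{-p}\|K_t*f-af\|_p^p.
\]
Since $K_t*f\to af$ in $L^p(\rn)$ as $t\to0^+$, it follows that
$\liminf_{t\to0^+}|\{K_t*f>s\}|\ge|\{af>s\}|$.
Let $\lambda\to\infty$ if $\gamma>0$, and $\lambda\to0^+$ if $\gamma<0$.
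Then $t(s,\lambda)\to0$ for each $s$, and Fatou's lemma in \eqref{eq-sub} yields
\[
\sup_{\lambda>0}I_\lambda(f)\ge\frac p{|\gamma|}\int_0^\infty
s^{p-1}|\{af>s\}|\,ds=\frac{a^p}{|\gamma|}\|f\|_p^p.
\]

Now let $p>1$. For all $t$ and $s$, we have
$K_t*f\le s/2+K_t*(f\one_{\{2af>s\}})$, and hence
$|\{K_t*f>s\}|\le\frac{2a}s\int_{\{2af>s\}}f$.
By \eqref{eq-sub} and Tonelli's theorem,
\[
I_\lambda(f)\le\frac{2ap}{|\gamma|}\int_{\rn}f(x)\int_0^{2af(x)}s^{p-2}\,ds\,dx
=\frac{p(2a)^p}{(p-1)|\gamma|}\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficiency of Theorem \ref{thm-main}]
Let $K$ be as in \eqref{eq-K}. In polar coordinates, we see that
$0<\|K\|_1<\infty$ and $|K|_{L(\log L)}\le C_n|\Omega|_{L(\log L)}$.
By \eqref{eq-reduce}, Proposition \ref{prop-easy} gives both estimates in (i)
and the lower estimate in (ii). Proposition \ref{prop-key} gives the upper
estimate in (ii).
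\end{proof}

\subsection{Necessity of Theorem \ref{thm-main}}\label{s2.4}

In view of \eqref{eq-reduce}, the following proposition completes the proof of
Theorem \ref{thm-main}.

\begin{proposition}\label{prop-nec}
Let $K$ be a kernel with $\|K\|_1>0$. Suppose that $p=1$ and $\gamma\in[-n,0]$,
or that $p\in(1,\infty)$ and $\gamma=0$. Then
$\sup_{\lambda>0}I_\lambda(f)=\infty$ for some nonnegative $f\in L^p(\rn)$.
\end{proposition}

\begin{proof}
Replacing $K$ by $\min\{K,1\}$ does not increase $I_\lambda$, so we may assume
that $K\le1$. Let $a:=\|K\|_1>0$, $D:=n+\gamma\in[0,n]$, and
$b_k:=\lfloor kD/n\rfloor$ for $k\ge0$. Then $b_k-b_{k-1}\in\{0,1\}$ and
$2^{kD-n}\le2^{nb_k}\le2^{kD}$.

Start from $\mathcal C_0:=\{[0,1)^n\}$. To form $\mathcal C_k$, keep all the
dyadic children of each cube of $\mathcal C_{k-1}$ if $b_k>b_{k-1}$, and keep one
child of each cube otherwise. Thus $\mathcal C_k$ consists of $2^{nb_k}$ cubes of
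edge length $2^{-k}$. Let $f_N$ be the characteristic function of the union of
$\mathcal C_N$, normalized so that $\|f_N\|_1=1$. For $k\le N$, the function
$f_N$ vanishes off the cubes of $\mathcal C_k$ and has integral $2^{-nb_k}$ on
each of them.

Given $t\in(2^{-N},1]$, choose $k\in\{0,\dots,N-1\}$ with
$2^{-k-1}<t\le2^{-k}$, and put $u:=K_t*f_N$. A ball of radius $t$ meets at most
$3^n$ cubes of $\mathcal C_k$, and $u$ vanishes off the triples of these cubes.
With $C_0:=12^n$, we therefore have
\[
\int_{\rn}u=a,\qquad
u\le3^nt^{-n}2^{-nb_k}\le C_0t^\gamma,\qquad
|\{u>0\}|\le3^n2^{nb_k}2^{-kn}\le C_0t^{-\gamma}.
\]
Let $\lambda_0:=a/(2C_0)$. By the third relation, the integral of $u$ over
$\{u\le\lambda_0t^\gamma\}$ is at most $a/2$. The first two relations then give
$a/2\le C_0t^\gamma|\{u>\lambda_0t^\gamma\}|$, that is,
\[
t^\gamma\left|\left\{K_t*f_N>\lambda_0t^\gamma\right\}\right|\ge\lambda_0,
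\qquad t\in(2^{-N},1].
\]
Under our hypotheses $\gamma/p=\gamma$, so integrating against $dt/t$ shows that
\[
I_{\lambda_0}(f_N)\ge\lambda_0^{p+1}N\log2.
\]
If $\gamma=0$, then every $f_N$ equals $f:=\one_{[0,1)^n}$, and so
$I_{\lambda_0}(f)=\infty$. If $p=1$, take
$f:=\sum_{j\ge1}j^{-2}f_{j^3}\in L^1(\rn)$. Since $f\ge j^{-2}f_{j^3}$,
\[
I_{j^{-2}\lambda_0}(f)\ge j^{-2}I_{\lambda_0}(f_{j^3})\ge j\lambda_0^2\log2
\longrightarrow\infty\qquad\text{as }j\to\infty.\qedhere
\]
\end{proof}

\section{An Application}\label{s3}

The method of rotations leads to the lifted operator
\[
\mathcal M_\Omega^*(f)(x,t):=\int_{\sph}|\Omega(\omega)|
\sup_{r\in[t,2t)}\frac1{2r}\int_{-r}^r|f(x-s\omega)|\,ds\,d\sigma(\omega).
\]
Its endpoint estimate, \cite[Theorem 3.4]{yyz26}, was obtained there by summing
over scales with the Aoki--Rolewicz theorem. Since Proposition \ref{prop-key}
allows nonhomogeneous kernels, it gives this estimate directly.

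\begin{corollary}
Let $n\ge2$, $\gamma\notin[-n,0]$, and $\Omega\in L(\log L)(\sph)$.
Then, for all $f\in L^1(\rn)$ and $\lambda>0$,
\[
\lambda\int_0^\infty\left|\left\{\mathcal M_\Omega^*(f)(\cdot,t)>
\lambda t^\gamma\right\}\right|t^{\gamma-1}\,dt
\le C_{n,\gamma}\left(1+|\Omega|_{L(\log L)}\right)\|f\|_1.
\]
\end{corollary}

\begin{proof}
Let $\widetilde\Omega(\omega):=|\Omega(\omega)|+|\Omega(-\omega)|$ and
$K(z):=\widetilde\Omega(z/|z|)|z|^{1-n}\one_B(z)$. Bound the supremum by
$\frac1{2t}\int_{-2t}^{2t}|f(x-s\omega)|\,ds$. Polar coordinates then give
$\mathcal M_\Omega^*(f)(\cdot,t)\le K_{2t}*|f|$ and
\[
|K|_{L(\log L)}\le\int_{\sph}\int_0^1\widetilde\Omega
\left[1+\log^+\widetilde\Omega+(n-1)\log\frac1r\right]dr\,d\sigma
\le C_n|\Omega|_{L(\log L)}.
\]
Use $2t$ as the new variable and apply Proposition \ref{prop-key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cz56} A. P. Calder\'on and A. Zygmund, On singular integrals,
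Amer. J. Math. 78 (1956), 289--309.

\bibitem{cjw26} Y. Chen, Z. Ji and X. Wang, An answer to Stein's open problem on
weak $(1,1)$ bounds for rough maximal operators, arXiv:2612.23352.

\bibitem{cr88} M. Christ and J. L. Rubio de Francia, Weak type $(1,1)$ bounds for
rough operators. II, Invent. Math. 93 (1988), 225--237.

\bibitem{cddd03} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, Harmonic
analysis of the space BV, Rev. Mat. Iberoam. 19 (2003), 235--263.

\bibitem{d26} F. Dai et al., article introducing the lifted Hardy--Littlewood
maximal operators (2026); cited here through the accounts in
\cite{gyyz26,wxy26,yyz26}.

\bibitem{gyyz26} M. Geng, D. Yang, W. Yuan and Y. Zhao, Sharp quantitative
weighted estimates for lifted maximal operators with applications,
arXiv:2610.33998.

\bibitem{lyyzz24} Y. Li, D. Yang, W. Yuan, Y. Zhang and Y. Zhao, Sharp weighted
Cohen--Dahmen--Daubechies--DeVore inequality with applications to (weighted)
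critical Sobolev spaces, Gagliardo--Nirenberg inequalities, and Muckenhoupt
weights, arXiv:2405.19790.

\bibitem{wxy26} F. Weisz, G. Xie and D. Yang, Sharp weak-type estimates for
lifted Doob maximal operators with applications, arXiv:2612.43274.

\bibitem{yyz26} D. Yang, W. Yuan and Y. Zhao, Optimal weak-type estimates and
their applications of lifted rough maximal operators, arXiv:2607.08277.

\end{thebibliography}

\end{document}
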